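\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\overline\tau}
\newcommand{\lt}{\underline\tau}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\title{$L^q$-spectra of measures on planar non-conformal attractors without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Bernoulli measures for planar iterated function systems with lower triangular Jacobians that satisfy the rectangular open set condition. Falconer, Fraser and Lee found their $L^q$-spectrum for $C^{1+\alpha}$ maps under a domination condition. We extend their formula to $C^1$ maps that are weakly dominated along periodic orbits, and then remove domination altogether. For $C^\infty$ systems that preserve a non-vertical line field we calculate the spectrum for all $q\geq0$, and we show that it need not exist in any finite smoothness. When there is no such line field we calculate it at $q=0$ and, for a large class of systems, on all of $[0,1]$, and we show that it need not exist for $q>1$.
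\end{abstract}

\section{Introduction}

For measures generated by conformal iterated function systems (IFSs), Peres and Solomyak \cite{PS} showed that the $L^q$-spectrum exists for $q\geq 0$, whatever the overlaps. The non-conformal theory has followed two routes. Falconer \cite{Fa} and Barral and Feng \cite{BF1} treated self-affine measures with typical translations. For individual measures on carpets, Feng and Wang \cite{FW} and Fraser \cite{Fr} expressed the spectrum through the projections onto the coordinate axes; see also \cite{FLMY,QW}, and Kolossv\'ary's variational formula for sponges \cite{Ko}.

Falconer, Fraser and Lee \cite{FFL} carried the second approach over to $C^{1+\alpha}$ maps $S_i(x,y)=(f_i(x),g_i(x,y))$. They assumed the \emph{domination condition}
\begin{equation}\label{dom}
\inf f_i'>\sup g_{i,y}\geq\inf g_{i,y}>0\qquad\text{for every }i.
\end{equation}
It makes every cylinder a thin, roughly horizontal strip, so only the projection onto the $x$-axis matters. Without it there are tall cylinders, and each of these sees the measure through a projection along its own curved foliation.

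Such projections have been studied in connection with the dimension of sets. Building on Hochman's inverse theorem \cite{Ho}, B\'ar\'any, Hochman and Rapaport \cite{BHR} treated planar self-affine sets, and Ren and Shen \cite{RS} treated Weierstrass-type graphs. Li, Pan, Tong and Xu \cite{LPTX} recently found the Hausdorff and box dimensions for planar $C^{1+\alpha}$ IFSs that are strongly separated, uniformly non-conformal and weakly irreducible. In the other direction, the box dimension can fail to exist for invariant sets of expanding maps \cite{Ju}, for bi-Lipschitz IFSs \cite{BBFLX} and for self-affine sets in $\mathbb R^3$ \cite{Ban}.

In this paper we study the $L^q$-spectrum without \eqref{dom}. We allow both wide and tall cylinders, and arbitrary overlaps in the projections. Write $Q=[0,1]^2$, and write $\phi\eta$ for the image of a measure $\eta$ under a map $\phi$.

\begin{defn}[Triangular measure]
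A \emph{triangular IFS} is a finite family $\{S_i\}_{i\in\I}$, $\#\I\geq2$, of $C^1$ contractions $S_i(x,y)=(f_i(x),g_i(x,y))$ of $Q$ into itself such that $f_i'$ and $g_{i,y}$ never vanish. Let $F$ be its attractor. Given a probability vector $(p_i)$ with positive entries, the probability measure satisfying $\mu=\sum_ip_i\,S_i\mu$ is a \emph{triangular measure}.
\end{defn}

\begin{defn}[$L^q$-spectrum]
For a finite measure $\eta$ and $q\geq0$, let $\D^q_\delta(\eta)$ be the sum of $\eta(C)^q$ over the half-open $\delta$-mesh cubes $C$ of positive measure. The upper and lower limits of $\log\D_\delta^q(\eta)/(-\log\delta)$ as $\delta\to0$ are denoted by $\ut_\eta(q)$ and $\lt_\eta(q)$, and by $\tau_\eta(q)$ when they agree.
\end{defn}

At $q=0$ these are the upper and lower box dimensions of the support.

\begin{defn}[Rectangular open set condition]
The IFS satisfies the \emph{ROSC} if the sets $S_i((0,1)^2)$ are pairwise disjoint.
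\end{defn}

\begin{defn}[Twisting]
The IFS is \emph{untwisted} if some continuous field of non-vertical lines on $F$ is preserved by every $DS_i$. Otherwise it is \emph{twisted}.
\end{defn}

Our main result is Theorem \ref{main}, and its limits are shown by Theorem \ref{sharp}. The following is a summary.

\begin{thm}
Let $\mu$ be a triangular measure satisfying the ROSC. Then $\tau_\mu(q)$ exists and is given by a variational formula in each of the following cases.

(1) The maps are $C^1$, on every periodic orbit the vertical contraction is at least as strong as the horizontal one, and $q\geq0$.

(2) The IFS is $C^\infty$ and untwisted, and $q\geq0$.

(3) The IFS is $C^{1+\alpha}$ and twisted, and $q=0$. All $q\in[0,1]$ are covered if $\dim_BF\leq1$, or if on every periodic orbit the horizontal contraction is at least as strong as the vertical one.

In (2), $C^\infty$ cannot be replaced by $C^r$ for any finite $r$. In (3), the range $[0,1]$ cannot be enlarged, even for affine maps.
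\end{thm}

Case (1) contains the formula of \cite{FFL}. At $q=0$, case (3) overlaps with \cite{LPTX}. One question about existence for smooth systems is left open: for twisted systems with both wide and tall periodic orbits and $\dim_BF>1$, we obtain in general only bounds when $0<q<1$.

Section 3 sets up the formula and states the results in full. Its three cases are proved in Sections 4, 5 and 6, and the counterexamples are in Section 7.

\section{An example}

Consider
\[
S_0=\Big(\frac x3,\frac y2\Big),\qquad S_1=\Big(\frac{x+1}3,\frac y2+\frac{x^2}4\Big),\qquad S_2=\Big(\frac{x+2}3,\frac{y+1}2\Big).
\]
The ROSC holds, but \eqref{dom} fails for every map. The IFS is twisted, since $S_0$ forces an invariant field to be horizontal and $S_1$ does not preserve that field. Put $T(q)=\log_2\sum_ip_i^q$. Theorem \ref{main}(3) gives
\[
\tau_\mu(q)=\frac{T(q)\log2+\beta_*(q)\log(3/2)}{\log3}\qquad(0\leq q\leq1).
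\]
If $(p_i)$ has entropy at least $\log2$, then $\beta_*(q)=1-q$. Otherwise there is $q^*\in(0,1)$ for which the probability vector proportional to $(p_i^{q^*})$ has entropy $\log2$. Then $\beta_*=T$ on $[q^*,1]$, and $\beta_*$ is affine on $[0,q^*]$ with $\beta_*(0)=1$.

\section{A singular value function and pressure}

Let $\I^*$ be the set of finite words, including the empty word. For $w=i_1\cdots i_n$ write $S_w=S_{i_1}\circ\dots\circ S_{i_n}=(f_w,g_w)$ and $p_w=p_{i_1}\cdots p_{i_n}$, and put
\[
a_w=\max|f_w'|,\qquad b_w=\max|g_{w,y}|.
\]
Fix $0<d\leq c<1$ such that $|f_i'|,|g_{i,y}|\geq d$ and $\|DS_i\|\leq c$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors. The chain rule and uniform continuity give, uniformly on $Q$,
\begin{equation}\label{dist}
|f_w'|=e^{o(|w|)}a_w,\qquad |g_{w,y}|=e^{o(|w|)}b_w,\qquad |g_{w,x}|\lesssim|w|\max_{w=uv}b_ua_v.
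\end{equation}
Thus $a_w$ and $b_w$ are submultiplicative, and multiplicative up to factors $e^{o(|w|)}$. For $C^{1+\alpha}$ maps these factors are bounded, and the functions $\log|g_{w,y}|$ are uniformly H\"older.

To \emph{stop at} $b_w\leq\delta$ means to take the words that satisfy this inequality and have no proper prefix that does; similarly for other quantities. Over such a set of words, $\mu=\sum_wp_wS_w\mu$.

The next lemma is immediate from H\"older's inequality, and we often use it without comment.

\begin{lem}\label{mom}
(a) If $\eta=\sum_j\eta_j$ and each $\delta$-mesh cube is charged by at most $K$ of the $\eta_j$, then $\D^q_\delta(\eta)/\sum_j\D^q_\delta(\eta_j)$ lies between $1$ and $K^{q-1}$.

(b) Splitting each atom of a partition into at most $K$ parts of positive measure multiplies its $q$-th moment sum by a factor between $1$ and $K^{1-q}$.
\end{lem}

By (b), two partitions have moment sums within a factor $K^{|1-q|}$ of each other if each atom of either meets at most $K$ atoms of the other. The following is the argument of \cite{PS}, with an error term.

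\begin{lem}\label{exist}
Let $\eta$ be a compactly supported probability measure on $\mathbb R$. Suppose that for each $R\in(0,1)$ it is a convex combination of probability measures $\eta_w$, each carried by an interval of length $O(R)$. Suppose also that $\D^q_{Rr}(\eta_w)/\D^q_r(\eta)$ is either $R^{o(1)}$ uniformly in $w$ and $r\in(0,1)$, or $r^{o(1)}$ uniformly in $w$ and $R$. Then $\tau_\eta(q)$ exists.
\end{lem}

\begin{proof}
Assign each $\eta_w$ to an $R$-mesh interval that meets its support. This writes $\eta=\sum_I\eta^I$ with boundedly overlapping supports, and the masses $m_I$ of the $\eta^I$ satisfy $\sum_Im_I^q\asymp\D^q_R(\eta)$. For $q\geq1$, convexity gives
\[
\D^q_{Rr}(\eta)\asymp\sum_I\D^q_{Rr}(\eta^I)\lesssim\D^q_R(\eta)\max_w\D^q_{Rr}(\eta_w).
\]
Under either hypothesis, therefore, $\D^q_{\rho r}(\eta)\leq\rho^{o(1)}\D^q_\rho(\eta)\D^q_r(\eta)$ as $\rho\to0$, uniformly in $r$. Iterating with $\rho$ fixed and then letting $\rho\to0$ gives $\ut_\eta(q)\leq\lt_\eta(q)$. For $q<1$, concavity gives the reverse inequalities with a minimum over $w$, and we conclude in the same way.
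\end{proof}

Let $\pi(x,y)=x$. Stopping at $a_w\leq R$ and using \eqref{dist}, we see that $\beta=\beta(q):=\tau_{\pi\mu}(q)$ exists for $q\geq0$. Lemma \ref{mom} shows that $|\beta(q)|\leq|1-q|$.

We modify the singular value function of \cite{Fr,FFL} by allowing a free exponent $t$ on tall words:
\[
\psi^{s,q}_t(w)=\begin{cases}p_w^q\,a_w^{\beta}\,b_w^{s-\beta}&\text{if }a_w\geq b_w,\\ p_w^q\,b_w^{t}\,a_w^{s-t}&\text{if }a_w\leq b_w.\end{cases}
\]
It is convenient to describe the zero of its pressure variationally. Let $\sigma$ be the shift on $\I^{\mathbb N}$, and let $z(\xi)=(x(\xi),y(\xi))$ be the point coded by $\xi$. For a $\sigma$-invariant probability measure $\nu$, let $h$ be its entropy and put
\[
\chi_1=-\!\int\!\log|f'_{\xi_1}(x(\sigma\xi))|\,d\nu,\quad \chi_2=-\!\int\!\log|g_{\xi_1,y}(z(\sigma\xi))|\,d\nu,\quad\chi_p=-\!\int\!\log p_{\xi_1}d\nu .
\]
Call $\nu$ \emph{wide} if $\chi_1<\chi_2$ and \emph{tall} if $\chi_1>\chi_2$. We have $h\leq\chi_p$, with equality only for the Bernoulli measure $\nu_p$ that projects to $\mu$. Define
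\begin{equation}\label{Gamma}
\Gamma_q(t)=\max_\nu\frac{h-q\chi_p+\beta(q)(\chi_2-\chi_1)^++t(\chi_1-\chi_2)^+}{\max\{\chi_1,\chi_2\}}.
\end{equation}
This is continuous and non-decreasing in $t$. By the variational principle, the function calculated in \cite{FFL} is
\begin{equation}\label{gamma}
\gamma(q)=\max_\nu\frac{h-q\chi_p+\beta(q)(\chi_2-\chi_1)}{\chi_2}.
\end{equation}

An \emph{$\eps$-model} of $\nu$ is a set $V\subset\I^k$ with $\#V\geq e^{k(h-\eps)}$ such that, for $v\in V$ and everywhere on $Q$, the numbers $|f_v'|$, $|g_{v,y}|$, $p_v$ are within a factor $e^{k\eps}$ of $e^{-k\chi_1}$, $e^{-k\chi_2}$, $e^{-k\chi_p}$ respectively.

\begin{lem}\label{count}
(a) For each $\eps>0$, every $\nu$ has $\eps$-models with $k$ arbitrarily large.

(b) Let $\emptyset\neq\mathcal U_j\subset\I^{k_j}$ with $k_j\to\infty$. Suppose that $-k_j^{-1}(\log a_u,\log b_u,\log p_u)$ tends to a limit, uniformly in $u\in\mathcal U_j$. Then this limit is $(\chi_1,\chi_2,\chi_p)$ for some $\nu$ with $h\geq\limsup k_j^{-1}\log\#\mathcal U_j$.

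(c) If $s>\Gamma_q(t)$ then $\sum_{w\in\I^*}\psi^{s,q}_t(w)<\infty$.
\end{lem}

\begin{proof}
(a) For ergodic $\nu$, use the Birkhoff and Shannon--McMillan--Breiman theorems and \eqref{dist}. In general, approximate $h,\chi_1,\chi_2,\chi_p$ by those of a finite convex combination of ergodic measures, and concatenate their models in the corresponding proportions.

(b) Average the uniform Bernoulli measure on $\mathcal U_j^{\mathbb N}$ over $k_j$ shifts. The result is invariant and has entropy $k_j^{-1}\log\#\mathcal U_j$. Take a weak$^*$ limit point, and use \eqref{dist} and the upper semicontinuity of entropy.

(c) Sort $\I^k$ into $O(k^3)$ classes by the integer parts of $\log a_w,\log b_w,\log p_w$. Suppose that the sums over $\I^k$ do not decay exponentially. Applying (b) to the heaviest classes along a subsequence gives a measure for which the quotient in \eqref{Gamma} is at least $s$, a contradiction.
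\end{proof}

By (a), there is a tall measure exactly when there is a tall periodic orbit, and likewise for wide ones. When there is a tall measure and $q\in[0,1]$, put
\[
T(q)=\max_{\chi_1\geq\chi_2}\frac{h-q\chi_p}{\chi_2},\qquad
\beta_*(q)=\max_{\chi_1\geq\chi_2}\frac{(1-q)\min\{h,\chi_2\}+q(h-\chi_p)}{\chi_2}.
\]
The second expression is analogous to the spectrum of overlapping self-similar measures found by Barral and Feng \cite{BF2}. We can now state the results in full.

\begin{thm}\label{main}
Let $\mu$ be a triangular measure satisfying the ROSC.

(1) For all $q\geq0$,
\[
\Gamma_q(\min\{0,1-q\})\leq\lt_\mu(q)\leq\ut_\mu(q)\leq\Gamma_q(\max\{0,1-q\}).
\]
If there is no tall measure, then $\tau_\mu(q)=\gamma(q)$ for all $q\geq0$. If $\nu_p$ is wide, then $\tau_\mu(q)=\gamma(q)$ for all $q$ near $1$.

In (2) and (3), suppose that there is a tall measure.

(2) Let the IFS be $C^\infty$ and untwisted. There is a smooth function $\Pi$ on $Q$, with $\Pi_y$ nowhere zero, whose level curves are tangent to the invariant line field. For all $q\geq0$ the spectrum $\tau_{\Pi\mu}(q)$ exists, and
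\[
\tau_\mu(q)=\Gamma_q(\tau_{\Pi\mu}(q)).
\]

(3) Let the IFS be $C^{1+\alpha}$ and twisted. For $q\in[0,1]$,
\[
\Gamma_q(\beta_*(q))\leq\lt_\mu(q)\leq\ut_\mu(q)\leq\Gamma_q(\min\{T(q),1-q\}).
\]
Moreover $\tau_\mu(q)=\Gamma_q(\beta_*(q))$ for $q=0$. This equality holds for all $q\in[0,1]$ if there is no wide measure, or if $\dim_BF\leq1$, or if $\nu_p$ satisfies $\min\{h,\chi_1\}\geq\chi_2$.
\end{thm}

\begin{cor}
The box dimension exists for the attractor of every $C^\infty$ triangular IFS that satisfies the ROSC.
\end{cor}

\begin{proof}
One of the three parts of Theorem \ref{main} applies at $q=0$.
\end{proof}

\begin{thm}\label{sharp}
There are triangular measures, with the sets $S_iQ$ pairwise disjoint and with no wide measure, of each of the following kinds.

(1) Given $r\in\mathbb N$ and $q_0\in[0,1)$, the IFS is $C^r$ and untwisted, and $\lt_\mu(q)<\ut_\mu(q)$ for all $q\in[0,q_0]$.

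(2) Given $q_1>1$, the IFS is affine and twisted, and $\lt_\mu(q)<\ut_\mu(q)$ for all $q\geq q_1$.
\end{thm}

\section{Calculating the $L^q$-spectrum}

We assume the ROSC throughout Sections 4--6. In this section the maps are only $C^1$, and $\lessapprox$ and $\approx$ denote inequality and equality up to factors $\delta^{o(1)}$. Words obtained by stopping at scale $\delta$ have length $O(\log(1/\delta))$, so the errors in \eqref{dist} are of this form.

\begin{lem}\label{pack}
Let $\mathcal W$ be a set of words, none a prefix of another. Let $\delta_1,\delta_2>0$ and $M\geq1$, and suppose that for $w\in\mathcal W$, everywhere on $Q$,
\[
|f_w'|\geq\delta_1/M,\qquad|g_{w,y}|\geq\delta_2/M,\qquad|g_{w,x}|\leq M(\delta_2/\delta_1)|f_w'|.
\]
Then an axis-parallel $\delta_1\times\delta_2$ rectangle meets at most $15M^2$ of the sets $S_wQ$.
\end{lem}

\begin{proof}
Suppose that $S_w(x_0,y_0)$ lies in the rectangle. Choose an interval $I\ni x_0$ whose image under $f_w$ has length $\delta_1/M$. For $x\in I$ we have $|g_w(x,y_0)-g_w(x_0,y_0)|\leq\delta_2$, and the vertical segment $S_w(\{x\}\times[0,1])$ has length at least $\delta_2/M$. So $S_wQ$ occupies area at least $\delta_1\delta_2/M^2$ in the concentric $3\delta_1\times5\delta_2$ rectangle. By the ROSC, these sets overlap only in area zero.
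\end{proof}

\begin{prop}\label{upper}
(a) $\ut_\mu(q)\leq\Gamma_q(\max\{0,1-q\})$ for all $q\geq0$.

(b) If there is a tall measure, then $\ut_\mu(q)\leq\Gamma_q(T(q))$ for $q\in[0,1]$.

(c) Suppose that $\|DS_w\|\leq e^{o(|w|)}\max\{a_w,b_w\}$ for all $w$, and that
\[
\D^q_{a_w}(S_w\mu)\leq e^{o(|w|)}(b_w/a_w)^t\qquad\text{whenever }a_w\leq b_w.
\]
Then $\ut_\mu(q)\leq\Gamma_q(t)$.
\end{prop}

\begin{proof}
For each word $w$, choose a splitting $w=uv$ that minimises $a_ub_v$, and call the minimum $\ell(w)$. Comparison with the two trivial splittings shows that $a_u\leq b_u$ and $b_v\leq a_v$. For any splitting $w=u'v'$, the product of $a_{u'}b_{v'}$ and $b_{u'}a_{v'}$ is $e^{o(|w|)}a_wb_w$. Hence \eqref{dist} gives
\begin{equation}\label{shear}
|g_{w,x}|\leq e^{o(|w|)}b_ua_v .
\end{equation}

(a) Put $t=\max\{0,1-q\}$ and stop at $\ell(w)\leq\delta$, so that $a_ub_v\approx\delta$. With $K=b_u/a_u\geq1$ we have
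\[
a_w\gtrapprox\delta,\qquad b_w\approx K\delta,\qquad|g_{w,x}|\lessapprox Ka_w.
\]
Group the words by the dyadic size of $K$ and apply Lemma \ref{pack} with $\delta_1=\delta$ and $\delta_2\asymp K\delta$. There are $O(\log(1/\delta))$ groups, so each mesh square meets $\lessapprox1$ of the sets $S_wQ$. In each column of the mesh, $S_wQ$ meets $\lessapprox K$ squares. Therefore
\begin{equation}\label{col}
\D^q_\delta(S_w\mu)\lessapprox K^t\,\D^q_\delta(f_w\pi\mu)\approx K^t(a_w/\delta)^\beta\approx(b_u/a_u)^t(a_v/b_v)^\beta.
\end{equation}
Since $\delta\approx a_ub_v$, it follows that
\[
\delta^s\D^q_\delta(\mu)\lessapprox\sum_{w=uv}\psi^{s,q}_t(u)\psi^{s,q}_t(v)\leq\Big(\sum_{w\in\I^*}\psi^{s,q}_t(w)\Big)^2 .
\]
The right side is finite for $s>\Gamma_q(t)$.

(b) Stop at $b_w\leq\delta$. By \eqref{shear}, $S_w$ maps each vertical strip of width $b_v/a_v$ to a set of diameter $\lessapprox b_ub_v\approx\delta$. As $q\leq1$, this gives $\D^q_\delta(S_w\mu)\lessapprox(a_v/b_v)^\beta$, and so
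\[
\delta^s\D^q_\delta(\mu)\lessapprox\sum_{w=uv}p_u^qb_u^s\cdot p_v^qa_v^\beta b_v^{s-\beta}\leq\Big(\sum_{w\in\I^*}\psi^{s,q}_s(w)\Big)^2.
\]
Let $s>\Gamma_q(T(q))$. It remains to check that $s>\Gamma_q(s)$. When $\chi_1\geq\chi_2$, the quotient in \eqref{Gamma} equals $t+(h-q\chi_p-t\chi_2)/\chi_1$. Taking $t=T(q)$ shows that $\Gamma_q(T(q))\geq T(q)$, so $s>T(q)$. Taking $t=s$ then shows that the quotient is less than $s$. For wide measures the quotient does not depend on $t$, so it is also less than $s$.

(c) Stop at $\min\{a_w,b_w\}\leq\delta$. Lemma \ref{pack} applies as in (a), now with $K=\max\{1,b_w/a_w\}$. If $a_w\geq b_w$, then $\D^q_\delta(S_w\mu)\lessapprox(a_w/b_w)^\beta$ as in \eqref{col}. Otherwise $a_w\approx\delta$ and we use the hypothesis. Hence $\delta^s\D^q_\delta(\mu)\lessapprox\sum_w\psi^{s,q}_t(w)$.
\end{proof}

Call a finite set $V$ of words \emph{uniformly tall} if $|g_{v,y}|\geq3a_v$ on $Q$ for all $v\in V$, and write $V^*$ for the set of its concatenations. The functions $\theta_w=g_{w,x}/g_{w,y}$ satisfy
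\begin{equation}\label{theta}
\theta_{uv}=\theta_v+\frac{f_v'}{g_{v,y}}\,\theta_u\circ S_v .
\end{equation}
For uniformly tall $V$ they are therefore uniformly bounded over $w\in V^*$, and $\|\theta_{uv}-\theta_v\|_\infty\lesssim3^{-n}$ for $u\in V^*$, $v\in V^n$. In particular $\|DS_w\|\lesssim b_w$ for $w\in V^*$.

\begin{prop}\label{lower}
Suppose that, for each uniformly tall $V$,
\[
\D^q_{a_w}(S_w\mu)\geq e^{o(|w|)}(b_w/a_w)^t\qquad(w\in V^*),
\]
where the error term may depend on $V$. Then $\lt_\mu(q)\geq\Gamma_q(t)$.
\end{prop}

\begin{proof}
Let $\nu$ attain the maximum in \eqref{Gamma}, and let $V\subset\I^k$ be an $\eps$-model of $\nu$. Given a small $\delta$, choose $N=nk$ with $e^{-N\max\{\chi_1,\chi_2\}}\asymp\delta$. For $w\in V^n$ the chain rule gives $|g_{w,x}|\leq e^{-N(\min\{\chi_1,\chi_2\}-2\eps)}$ once $n$ is large. So Lemma \ref{pack} applies with $\delta_1=\delta$, $\delta_2=\max\{\delta,e^{-N\chi_2}\}$ and $M=e^{O(\eps N)}$. Since $\mu\geq\sum_{w\in V^n}p_wS_w\mu$, we obtain
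\[
\D^q_\delta(\mu)\geq e^{N(h-q\chi_p-O(\eps))}\min_{w\in V^n}\D^q_\delta(S_w\mu).
\]
If $\chi_1\leq\chi_2$, then $S_wQ$ meets at most $e^{O(\eps N)}$ squares in each column. The minimum is then at least $e^{N(\beta(\chi_2-\chi_1)-O(\eps))}$. If $\nu$ is tall, then $V$ is uniformly tall for small $\eps$ and large $k$. By hypothesis the minimum is then at least $e^{N(t(\chi_1-\chi_2)-O(\eps))}$. Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $V$ is uniformly tall and $w\in V^*$, then $S_wQ$ meets $O(b_w/a_w)$ mesh squares of side $a_w$. So Proposition \ref{lower} applies with $t=\min\{0,1-q\}$. The upper bound is Proposition \ref{upper}(a). If there is no tall measure, then $\Gamma_q(t)=\gamma(q)$ for every $t$.

Suppose that $\nu_p$ is wide. By upper semicontinuity, $h-\chi_p$ is bounded above by a negative constant on the compact set of measures that are not wide. It vanishes at $\nu_p$. For $q$ near $1$ and $|t|\leq|1-q|$, the maxima in \eqref{Gamma} and \eqref{gamma} are therefore attained only at wide measures, where the two quotients agree.
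\end{proof}

\section{Untwisted systems}

Suppose that there is a tall measure, and fix a word $\omega$ such that $\{\omega\}$ is uniformly tall. By \eqref{theta}, the functions $\theta_{\omega^J}$ converge uniformly as $J\to\infty$ to a continuous function $\theta$. The lines $E(z)$ spanned by $(1,-\theta(z))$ form a field on $Q$ preserved by $DS_\omega$.

The image of a vector $e=(e_1,e_2)$ under $DS_w$ has slope of modulus
\[
|g_{w,y}/f_w'|\cdot|e_2+\theta_we_1|/|e_1|.
\]
So the direction of $D_zS_{\omega^J}e$ tends to the vertical, uniformly over vectors $e$ whose angle with $E(z)$ is bounded below. Hence \emph{the IFS is untwisted if and only if every $DS_i$ preserves $E$ on $F$}. So far only $C^1$ regularity has been used. In the rest of this section the maps are $C^\infty$.

\begin{lem}\label{Pi}
Let $\lambda$ be the value of $g_{\omega,y}$ at the fixed point of $S_\omega$. There is a smooth function $\Pi$ on $Q$ such that $\Pi_y$ never vanishes, $\ker D\Pi=E$ and $\Pi\circ S_\omega=\lambda\Pi$.
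\end{lem}

\begin{proof}
This is Koenigs' construction. Write $S=S_\omega$ and let $(x_0,y_0)$ be its fixed point. By bounded distortion, $|g_{\omega^J,y}|\asymp|\lambda|^J$ and $\|DS^J\|\lesssim|\lambda|^J$.

We claim that $\|D^rS^J\|\lesssim_r|\lambda|^J$ for all $r\geq1$. For $r\geq2$ we have $D^rS^{J+1}=(DS\circ S^J)D^rS^J+R_J$, where each term of $R_J$ contains at least two derivatives of $S^J$ of order less than $r$. By induction $R_J=O(|\lambda|^{2J})$. Solving the recursion gives $\|D^rS^J\|\lesssim\sum_{j<J}|\lambda|^{J-1-j}|\lambda|^{2j}\lesssim|\lambda|^J$.

Put $L=y-y_0+\theta(x_0,y_0)(x-x_0)$. The function $L\circ S-\lambda L$ and its gradient vanish at $(x_0,y_0)$, so its composition with $S^J$ has $C^r$ norm $O_r(|\lambda|^{2J})$. Thus $\lambda^{-J}L\circ S^J$ converges in every $C^r$ to a function $\Pi$ with $\Pi\circ S=\lambda\Pi$. Finally, $\Pi_y=\lim\lambda^{-J}g_{\omega^J,y}\neq0$ and $\Pi_x/\Pi_y=\theta$.
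\end{proof}

\begin{lem}\label{flat}
At least one of the following holds.

(a) Every smooth function that vanishes on $F$ vanishes there to infinite order.

(b) $F$ lies in the graph of a Lipschitz function of $x$.

(c) $F$ lies in a vertical line.
\end{lem}

\begin{proof}
Suppose that some smooth $\phi$ vanishing on $F$ has $\phi_y\neq0$ at a point of $F$. For a suitable long word $w$, the function $\phi\circ S_w$ vanishes on $F$ and has non-zero $y$-derivative throughout $Q$. This gives (b).

Otherwise, by induction, every such $\phi$ has $\partial_y^k\phi=0$ on $F$ for all $k$. Suppose that one of them has $\phi_x(z_0)\neq0$ for some $z_0\in F$. Taylor's theorem gives $|x-x'|\lesssim_N|y-y'|^N$ for all $N$ and all points $(x,y),(x',y')$ of $F$ near $z_0$. Apply this to the images of two arbitrary points of $F$ under $S_w$, where $w$ is the prefix of length $n$ of a code for $z_0$. Their abscissae satisfy $d^n|x-x'|\lesssim_Nc^{nN}$ for all large $n$, which gives (c).

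In the remaining case, both partial derivatives of every smooth function vanishing on $F$ vanish on $F$. This gives (a) by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $\Pi$ from Lemma \ref{Pi}, and consider the three cases of Lemma \ref{flat}.

\emph{Case (a).} Extend the $f_i$, the $g_i$ and $\Pi$ smoothly to a small closed Euclidean neighbourhood $\Omega$ of $Q$. We may assume that the $S_i$ contract $\Omega$ into itself and that $f_i'$, $g_{i,y}$, $\Pi_y$ do not vanish, and we adjust $c$ and $d$ accordingly. In the smooth coordinates $\Phi=(x,\Pi)$, the map $S_w$ becomes $(f_w,\tilde g_w)$, with $|\tilde g_{w,y}|\asymp b_w$.

Since the IFS is untwisted, $\tilde g_{i,x}\circ\Phi$ vanishes on $F$, and so vanishes there to infinite order. Also $\operatorname{dist}(S_vz,F)\leq c^{|v|}\operatorname{dist}(z,F)$. For $|w|=n$ and any $N$ with $c^N<d$, the chain rule now gives
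\begin{equation}\label{key}
|\tilde g_{w,x}(\Phi z)|\lesssim_N b_w\sum_{j=1}^nd^{-(n-j)}c^{N(n-j)}\operatorname{dist}(z,F)^N\lesssim_Nb_w\operatorname{dist}(z,F)^N .
\end{equation}
In particular $\|DS_w\|\lesssim\max\{a_w,b_w\}$, and $\Pi S_wF$ has diameter $O(b_w)$.

For small $r$, partition $\Phi F$ by mesh squares of side $r^{1/N}$. Take one such square, and let $x_*$ be the abscissa of its centre. By \eqref{key}, on this square
\[
\tilde g_w(x,y)=\tilde g_w(x_*,y)+O_N(b_wr),
\]
and $y\mapsto\tilde g_w(x_*,y)/b_w$ is bi-Lipschitz uniformly in $w$. For the restriction of $\Phi\mu$ to the square, the moment sums of $\tilde g_w$ at scale $b_wr$ and of $y$ at scale $r$ are therefore comparable, with constants depending only on $N$ and $q$. There are $O(r^{-2/N})$ squares, and $N$ is arbitrarily large. So Lemma \ref{mom} gives
\[
\D^q_{b_wr}(\Pi S_w\mu)=r^{o(1)}\D^q_r(\Pi\mu)\qquad\text{uniformly in }w .
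\]
Stopping at $b_w\leq R$ and applying Lemma \ref{exist}, we find that $t=\tau_{\Pi\mu}(q)$ exists. If $a_w\leq b_w$ then, since $S_wQ$ has width at most $a_w$,
\begin{equation}\label{tall}
\D^q_{a_w}(S_w\mu)\asymp\D^q_{a_w}(\Pi S_w\mu)=e^{o(|w|)}(b_w/a_w)^t.
\end{equation}
Propositions \ref{upper}(c) and \ref{lower} give $\tau_\mu(q)=\Gamma_q(t)$.

\emph{Case (b).} Here $S_wF$ has diameter $O(a_w)$. So for $z,z'\in F$ we have $|\Pi z-\Pi z'|\lesssim|\lambda|^{-J}a_\omega^J\to0$, and hence $\tau_{\Pi\mu}=0$. Proposition \ref{lower} applies with $t=0$. Each column of the mesh contains boundedly many squares that meet $F$, so \eqref{col} and the rest of that proof also hold with $t=0$. Thus $\tau_\mu(q)=\Gamma_q(0)$.

\emph{Case (c).} Let the line be $x=x_0$. Then $\beta=0$, and $\mu$ is generated by the one-dimensional maps $g_i(x_0,\cdot)$. By Lemma \ref{exist}, $t=\tau_\mu(q)=\tau_{\Pi\mu}(q)$ exists. Also \eqref{tall} holds, so $t\geq\Gamma_q(t)$ by Proposition \ref{lower}.

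The segments $S_i(\{x_0\}\times[0,1])$ have disjoint interiors. This follows from the ROSC, because the sets $S_iQ$ all extend from their segments to a common side of the line. Stopping at $b_w\leq\delta$ therefore gives
\[
\delta^s\D^q_\delta(\mu)\lesssim\sum_wp_w^qb_w^s=\sum_w\psi^{s,q}_s(w).
\]
So $t\leq s$ whenever $s>\Gamma_q(s)$. By continuity of $\Gamma_q$, this rules out $t>\Gamma_q(t)$.
\end{proof}

\section{Twisted systems}

In this section the IFS is $C^{1+\alpha}$ and twisted, and there is a tall measure. A \emph{chord} is a pair of distinct points of $Q$, and its \emph{slope} is $|\Delta y/\Delta x|\in[0,\infty]$. Call a uniformly tall set $W\subset\I^k$ \emph{escaping} if, for some $R\geq1$:

(E1) each $S_u$, $u\in W$, at least doubles the slope of every chord of slope at least $R$;

(E2) every chord is sent by some $S_u$, $u\in W$, to a chord of slope at least $R$.

\begin{lem}\label{escape}
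Every tall measure has an escaping $\eps$-model, for each $\eps>0$.
\end{lem}

\begin{proof}
The map $S_w$ sends a chord of slope $\vartheta$ to one of slope at least
\begin{equation}\label{slope}
(\vartheta\min|g_{w,y}|-\max|g_{w,x}|)/a_w.
\end{equation}
So a uniformly tall $(\eps/2)$-model $V_0$ satisfies (E1) with some constant $R_0$.

As the IFS is twisted, there are $z_0\in F$ and $i\in\I$ with $D_{z_0}S_i\,E(z_0)\neq E(S_iz_0)$. For every unit vector $e$, either $e$ makes an angle bounded below with $E(z_0)$, or $D_{z_0}S_ie$ does so with $E(S_iz_0)$. For large $J$, it follows that one of $D_{z_0}S_{i\omega^J}e$ and $D_{z_0}S_{\omega^Ji}e$ has slope greater than $2R_0$. Fix such a $J$, and choose a word $v_0$ with $S_{v_0}Q$ very close to $z_0$. The words $u_1=i\omega^Jv_0$ and $u_2=\omega^Jiv_0$ have equal length, and one of them sends any given chord to a chord of slope at least $R_0$.

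By \eqref{slope} there are $R\geq1$ and $c_0>0$ such that both $S_{u_j}$ send slopes $\vartheta\geq R$ to slopes at least $c_0\vartheta\geq R_0$. For large $n$, the set $W=\{vu_j:v\in V_0^n,\ j=1,2\}$ is then an escaping $\eps$-model.
\end{proof}

Let $V$ be uniformly tall, and for $w\in V^*$ put $\phi_w=(g_w-g_w(0))/b_w$, where $0$ is the origin. Then
\begin{equation}\label{cocycle}
\phi_w\circ S_v=\phi_w(S_v0)+\frac{b_{wv}}{b_w}\,\phi_{wv},\qquad \frac{b_{wv}}{b_w}\asymp b_v.
\end{equation}
We have $D\phi_w=(g_{w,y}/b_w)(\theta_w,1)$. By bounded distortion and \eqref{theta}, the family $\{\phi_w\}$ is relatively compact in $C^1(Q)$, and $|\partial_y\phi_w|\asymp1$.

Until the end of the next proof, logarithms are to base $2$. Write $H_m(\eta)$ for the entropy of $\eta$ with respect to the dyadic intervals of length $2^{-m}$. Write $[X]_m$ for the interval of this kind that contains $X$. We use Hochman's inverse theorem \cite[Theorem 2.7]{Ho} in the following form, obtained from it by averaging over components.

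\begin{thm}[Hochman]\label{hoch}
For $\eps>0$ and $l\in\mathbb N$ there is $\kappa>0$ such that the following holds for all large $m$. Let $\eta,\zeta$ be probability measures on $[0,1]$ with $H_m(\eta*\zeta)<H_m(\eta)+\kappa m$. Then there are $I,I'\subset\{1,\dots,m\}$ with $\#(I\cup I')>(1-\eps)m$ such that
\[
H_{j+l}(\eta)-H_j(\eta)\geq(1-2\eps)l\quad(j\in I),\qquad H_{j+l}(\zeta)-H_j(\zeta)\leq2\eps l\quad(j\in I').
\]
\end{thm}

The next proposition is close to the main technical result of \cite{LPTX}. We need it under the ROSC and uniformly over the projections, so we give a direct proof. It follows the entropy growth scheme of \cite{Ho,BHR,RS}.

\begin{prop}\label{proj}
Let $W$ be escaping and let $V\supset W$ be uniformly tall. Let $\mu_W$ be the measure generated by $\{S_u\}_{u\in W}$ with equal weights, and put $b_*=\min_{u\in W}\min_Q|g_{u,y}|$. Then
\[
\liminf_{m\to\infty}\ \inf_{w\in V^*}\frac{H_m(\phi_w\mu_W)}m\geq\min\Big\{1,\frac{\log\#W}{\log(1/b_*)}\Big\}.
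\]
\end{prop}

\begin{proof}
We may assume that $\#W\geq2$. Put $\mathcal P=\{\phi_w\mu_W:w\in V^*\}$ and $h_m=\inf_{\mathcal P}H_m$. The \emph{random word of level $j$} is the shortest prefix $\bv$ of a uniformly random sequence in $W^{\mathbb N}$ with $b_\bv\leq2^{-j}$. For this word, \eqref{cocycle} and the concavity of conditional entropy give
\begin{equation}\label{super}
H_{j+m}(\phi_w\mu_W)-H_j(\phi_w\mu_W)\geq\mathbb E\,H_m(\phi_{w\bv}\mu_W)-O(1)\geq h_m-O(1).
\end{equation}
Hence $s=\lim h_m/m$ exists. We assume that $s<1$ and show that $\log\#W\leq s\log(1/b_*)$.

\emph{Step 1: entropy growth.} We claim that for each $\eps>0$ there is $\kappa\in(0,1)$ such that
\begin{equation}\label{grow}
H_m(\eta*\zeta)\geq sm+\kappa\,(H_m(\zeta)-\eps m)-o(m),
\end{equation}
uniformly over $\eta\in\mathcal P$ and over probability measures $\zeta$ carried by intervals of a given bounded length.

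We have $H_m(\eta*\zeta)\geq H_m(\eta)-O(1)\geq sm-o(m)$ and $H_m(\zeta)\leq m+O(1)$. So it suffices to show, for large $m$, that $H_m(\zeta)\geq\eps m$ forces $H_m(\eta*\zeta)\geq(s+\kappa)m$. A fixed rescaling and translations change entropies by $O(1)$, so we may suppose that both measures are on $[0,1]$.

Take $\eps'$ much smaller than $(1-s)\eps$. By \eqref{super} we can choose $l$ with $H_{j+l}(\eta)-H_j(\eta)\geq(s-\eps')l$ for all $j$ and $\eta$. Suppose that $H_m(\eta*\zeta)<(s+\kappa)m$, with $\kappa$ small. Then Theorem \ref{hoch} applies with $\eps'$ and $l$. Using $H_m=l^{-1}\sum_{j=1}^m(H_{j+l}-H_j)+O(l)$, we get
\[
\eps m\leq H_m(\zeta)\leq\#I+3\eps'm+O(l),\qquad H_m(\eta)\geq sm+(1-s)\#I-2\eps'm-O(l).
\]
Thus $H_m(\eta)\geq(s+(1-s)\eps/2)m$. For small $\kappa$ this contradicts $H_m(\eta)\leq H_m(\eta*\zeta)+O(1)$.

\emph{Step 2: a projection of minimal entropy that separates words.} Let $\bu$ be uniform on $W^n$. Let $\xi$ be an independent uniform sequence in $W^{\mathbb N}$, and let $Z$ be the point that it codes. We find an integer $A>1+\log(1/b_*)$ and words $w_n\in V^*$ such that $X=\phi_{w_n}(S_\bu Z)$ satisfies
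\begin{equation}\label{good}
H([X]_{An})\leq sAn+o(n),\qquad H([X]_{An}\mid\xi)\geq n\log\#W-o(n).
\end{equation}

Sort $W^n$ into $O(n^2)$ classes by the dyadic sizes of $a_u$ and $b_u$, and apply Lemma \ref{pack} with $\delta_1\asymp a_u$ and $\delta_2\asymp b_u$. This gives $A_0$ such that each ball of radius $2^{-A_0n}$ meets $O(n^2)$ of the sets $S_uQ$, $u\in W^n$.

Take a chord $\{z_1,z_2\}$ of length at least $2^{-A_0n}$, and apply to it $l$ independent uniformly chosen maps from $W$. By (E1) and (E2), the resulting chord has slope at least $2^{l/2}$, outside an event of probability at most $(1-1/\#W)^{\lfloor l/2\rfloor}$. Its length is at least $2^{-A_0n-O(l)}$, since the $S_i$ are bi-Lipschitz.

Now let $\bv$ be an independent random word of level $j=A_1n$. It consists of between $j/C$ and $Cj$ elements of $W$, for a constant $C$. Summing over $l$ in this range, we can fix an integer $A_1$ such that, for large $n$, the chord $S_\bv\{z_1,z_2\}$ has slope at least $2^{j/(2C)}$ outside an event of probability $(\#W)^{-3n}$. On chords this steep, $|\phi_w(z)-\phi_w(z')|\gtrsim|z-z'|$. By \eqref{cocycle} we can therefore fix $A$ so that, outside the same event,
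\[
|\phi_{w\bv}(z_1)-\phi_{w\bv}(z_2)|>2^{-An}\qquad\text{for all }w\in V^*.
\]
Apply this to all pairs from $\{S_uZ:u\in W^n\}$ that are at least $2^{-A_0n}$ apart. With probability at least $1-(\#W)^{-n}$ in $(\bv,\xi)$, each dyadic interval of length $2^{-An}$ contains $\phi_{w\bv}(S_uZ)$ for only $O(n^2)$ words $u$. So with probability $1-o(1)$ in $\bv$, the second inequality in \eqref{good} holds for $w_n=w\bv$, whatever $w$ is.

Choose $w$ with $H_{j+An}(\phi_w\mu_W)\leq h_{j+An}+1$. By \eqref{super}, the mean of $H_{An}(\phi_{w\bv}\mu_W)$ is at most $sAn+o(n)$, while each of its values is at least $sAn-o(n)$. By Markov's inequality, the first inequality in \eqref{good} also holds with probability $1-o(1)$. Fix a value of $\bv$ for which both hold.

\emph{Step 3: conclusion.} Put $j_0=\lceil n\log(1/b_*)\rceil$. The law of $X$ belongs to $\mathcal P$, so \eqref{super} and \eqref{good} give
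\begin{equation}\label{j0}
H([X]_{j_0})=sj_0+o(n).
\end{equation}
Fix $\eps>0$ and then a large $m$. Write $G_u=\phi_{w_n}\circ S_u$. By \eqref{cocycle} and $C^1$ compactness, we can split $W^n$ into $O_m(n)$ classes such that, within each class, $b_u\asymp b_{u'}$ and $\|DG_u-DG_{u'}\|_\infty\leq2^{-m}b_u$. Let $\Lambda$ be the class of $\bu$, and let $u_\Lambda$ be a fixed representative of it.

For $j\geq j_0$, now let $\bv$ be the shortest prefix of $\xi$ with $b_{u_\Lambda}b_\bv\leq2^{-j}$, and write $Z=S_\bv Z'$. Given $(\Lambda,\bv)$, the variables $\bu$ and $Z'$ are independent and $Z'$ has law $\mu_W$. Since $S_\bv Q$ has diameter $O(b_\bv)$,
\[
X=Y+U+O(2^{-j-m}),\qquad Y=G_\bu(S_\bv0),\quad U=\lambda'\phi_{w_nu_\Lambda\bv}(Z').
\]
Here $\lambda'\asymp2^{-j}$ is determined by $(\Lambda,\bv)$, and the constants do not depend on $m$ or $n$. Put $e_j=H([Y]_{j+m}\mid[Y]_j,\Lambda,\bv)$.

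Given $([Y]_j,\Lambda,\bv)$, the variables $Y$ and $U$ are independent and $[X]_j$ takes boundedly many values. Rescaling by $\lambda'$ and applying \eqref{grow}, we find for $m$ large that
\begin{align*}
H([X]_{j+m}\mid[X]_j)&\geq H([Y+U]_{j+m}\mid[Y]_j,\Lambda,\bv)-O(1)\\
&\geq sm+\kappa(e_j-2\eps m).
\end{align*}
Sum this over $j=j_0,j_0+m,\dots$ with $j+m\leq An$. By \eqref{good} and \eqref{j0}, we obtain $\sum_je_j\leq2\eps An+o(n)$.

On the other hand, given $(\Lambda,\xi)$ the variable $U$ is constant, and the law of $Y$ depends only on $(\Lambda,\bv)$. Hence $H([X]_{j+m}\mid[X]_j,\Lambda,\xi)=e_j+O(1)$. For $m$ large it follows that
\begin{align*}
n\log\#W-o(n)\leq H([X]_{An}\mid\xi)&\leq H(\Lambda)+H([X]_{j_0})+\sum_j(e_j+O(1))+m\\
&\leq sn\log(1/b_*)+3\eps An+o(n).
\end{align*}
Since $A$ does not depend on $\eps$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
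Let $q\in[0,1]$. The upper bound follows from parts (a) and (b) of Proposition \ref{upper}.

For the lower bound, let $\nu$ be tall and let $W\subset\I^k$ be an escaping $\eps$-model of $\nu$. Let $V$ be uniformly tall; we may enlarge it to contain $W$. For $w\in V^*$ put $\rho=a_w/b_w$, so that $\D^q_{a_w}(S_w\mu)\asymp\D^q_\rho(\phi_w\mu)$. Take $n$ least with $e^{-nk(\chi_2-\eps)}\leq\rho$. Then
\[
\mu\geq e^{nk(h-\chi_p-2\eps)}\mu',\qquad\text{where }\mu'=(\#W)^{-n}\sum_{u\in W^n}S_u\mu.
\]
The sets $S_uQ$ have diameter $O(\rho)$, so $\mu'$ and $\mu_W$ can be coupled within distance $O(\rho)$. Hence $\D^q_\rho(\phi_w\mu')\asymp\D^q_\rho(\phi_w\mu_W)$.

By Jensen's inequality, $\log_2\D^q_{2^{-m}}(\eta)\geq(1-q)H_m(\eta)$ for every probability measure $\eta$. Proposition \ref{proj} therefore gives
\[
\D^q_{a_w}(S_w\mu)\gtrsim\rho^{-t+O(\eps)},\qquad t=\frac{(1-q)\min\{h,\chi_2\}+q(h-\chi_p)}{\chi_2}.
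\]
Mixing a measure with $\chi_1\geq\chi_2$ with a small multiple of a tall measure makes it tall. So the supremum of $t$ over tall $\nu$ is $\beta_*(q)$. Proposition \ref{lower} and the continuity of $\Gamma_q$ give the lower bound.

The two bounds agree if $\beta_*(q)=\min\{T(q),1-q\}$. This is so for $q=0$. It is so for all $q\in[0,1]$ if $\nu_p$ satisfies $\min\{h,\chi_1\}\geq\chi_2$, since then $\beta_*(q)=1-q\leq T(q)$. It is also so if $T(0)\leq1$, since then $\beta_*(q)=T(q)\leq1-q$. The last condition follows from $\dim_BF\leq1$, because $T(0)>1$ would give $\dim_BF=\Gamma_0(1)>1$.

Finally, suppose that there is no wide measure. We verify the hypotheses of Proposition \ref{upper}(c) with $t=\beta_*(q)$. By Lemma \ref{count}(b) we have $a_w\leq e^{o(|w|)}b_w$, so $\|DS_w\|\leq e^{o(|w|)}b_w$ by \eqref{dist}. Let $\rho=a_w/b_w\leq1$ and stop at $b_u\leq\rho$. Each $S_{wu}Q$ meets at most $e^{o(|w|)}$ mesh squares of side $a_w$, and $S_wQ$ meets at most $e^{o(|w|)}/\rho$ of them.

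Sort the words $u$ into polynomially many classes by their length and by the dyadic sizes of $a_u$ and $p_u$. By H\"older's inequality, a class $\mathcal U$ contributes to $\D^q_{a_w}(S_w\mu)$ at most
\[
e^{o(|w|)}\min\{\#\mathcal U,1/\rho\}^{1-q}\Big(\#\mathcal U\max_{u\in\mathcal U}p_u\Big)^q.
\]
Every invariant measure now has $\chi_1\geq\chi_2$, so Lemma \ref{count}(b) bounds this by $e^{o(|w|)}\rho^{-\beta_*(q)}$, as required.
\end{proof}

\section{Non-existence of the $L^q$-spectrum}

In the first example, a perturbation records letters that lie far ahead in the code. Triggering a record is usually too expensive to affect the moment sums. At a sparse sequence of scales, however, it can be triggered cheaply near the end of the part of the code that the $x$-coordinate already resolves.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $N$ be large. Put $\I=\{0,\dots,N\}$, $p_i=1/(N+1)$, $b=1/(10N)$ and
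\[
f_i(x)=b^2x+\frac i{N+1},\qquad g_0=b(y+1+\varphi(x)),\qquad g_i=by\quad(i\geq1),
\]
where $\varphi$ is defined below. Let $D=2r+2$ and $\kappa=1/\lceil4N^{q_0}\log N\rceil$. For $N$ large enough,
\begin{equation}\label{kappa}
N^\kappa\leq1+\tfrac12N^{-q_0},\qquad G:=\kappa\log(N^{1-q_0}/2)-1/N>0.
\end{equation}
Let $m_1$ be a large multiple of $1/\kappa$, and put $m_k=k!\,m_1$.

If $\xi$ begins with $m$ non-zero letters followed by $0$, where $m\in\{m_k\}$, set
\[
\varphi(x(\xi))=2b^{Dm}\sum_{i=1}^{L}\xi_{m-L+i}\,b^i,\qquad L=\kappa m .
\]
We say that the last $L$ letters of this run are \emph{recorded}. Set $\varphi=0$ elsewhere on $\pi F$.

The contribution of each $m$ is constant on the basic intervals of level $m+1$, which are $\gtrsim b^{2m}$ apart. Using bump functions, extend it to a non-negative smooth function that is locally constant near $\pi F$ and has $C^r$ norm $O(b^{Dm-2rm})=O(b^{2m})$. For large $m_1$, the sum $\varphi$ of these functions has $C^r$ norm at most $1$, and $\varphi'=0$ on $\pi F$. So the IFS is $C^r$ and untwisted, the sets $S_iQ$ are disjoint, and every invariant measure is tall. Also
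\[
y(\xi)=\sum_{j:\ \xi_j=0}b^j\big(1+\varphi(x(\sigma^j\xi))\big).
\]

Let $q\in[0,q_0]$ and $\delta=b^{2n}$. The basic intervals of level $n$ have length $\delta$ and are $\gtrsim\delta$ apart. So $\D^q_\delta(\mu)$ is comparable to the sum, over $w\in\I^n$, of the moment sums of $y$ at scale $\delta$ for the restriction of $\nu_p$ to the cylinder $[w]$. Put $\rho=1+N^q$ and $\Delta_n=(N+1)^{(1-2q)n}\rho^n$.

\emph{An upper bound at $n=m_{k+1}$.} Records of runs of length at least $m_{k+1}$, or of runs not closed by position $2n$, contribute $O(\delta)$ to $y$. Up to $O(\delta)$, therefore, $y$ is determined by $w$, the next $m_k=o(n)$ letters, the pattern of zeros in $\xi_{n+1}\cdots\xi_{2n}$, and the recorded letters of runs enclosed in this block.

Suppose that a pattern has $n_1$ non-zero positions, of which $n_2$ are recorded. It gives $N^{n_2}$ classes, each of $N^{n_1-n_2}$ blocks. Hence
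\[
\D^q_\delta(\mu)\leq e^{o(n)}(N+1)^{(1-2q)n}\sum_{\text{patterns}}N^{qn_1+(1-q)n_2}.
\]
The recorded runs form a family of disjoint intervals of lengths at least $m_1$. The patterns that are non-zero on a given such family have total weight $\sum N^{qn_1}=\rho^n\prod_I(N^q/\rho)^{|I|}$. Summing over families, with at most one interval starting at each position, gives
\[
\D^q_\delta(\mu)\leq e^{o(n)}\Delta_n(1+\eps)^n,\qquad\eps=\sum_{m\geq m_1}(N^{q+\kappa}/\rho)^m.
\]
By \eqref{kappa}, $\eps\to0$ as $m_1\to\infty$, uniformly for $q\leq q_0$.

\emph{A lower bound at $n=Dm$, where $m=m_k$.} Restrict to sequences with the following properties:
\begin{itemize}
\item $w$ ends in a $0$ followed by $m-L$ non-zero letters;
\item $\xi_{n+1},\dots,\xi_{n+L}$ are non-zero;
\item $\xi_j=0$ for $j=n+L+1$ and for all multiples $j$ of $m_1$ in $(n+L,2n]$.
\end{itemize}
Apart from terms determined by $w$ and an error in $[0,\delta/2]$, we then have
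\[
y=\sum_{n<j\leq2n:\ \xi_j=0}b^j+2\sum_{i=1}^L\xi_{n+i}\,b^{2n-m+L+i}.
\]
As $2L\leq m$, this is an expansion in base $1/b$ with digits at most $2N+1$ and at most $2n$ places. It determines the pattern of zeros, by parity, and the letters $\xi_{n+1},\dots,\xi_{n+L}$. So different values of these data give values of $y$ at least $\delta/2$ apart.

There are $(N+1)^{n-m+L-1}N^{m-L}$ choices of $w$, $N^L$ choices of the recorded letters, and at least $n-L-1-n/m_1$ unrestricted positions in $(n,2n]$. Therefore
\[
\D^q_\delta(\mu)\gtrsim\Delta_n\Big(\frac N{N+1}\Big)^m\Big(\frac N\rho\Big)^L\rho^{-n/m_1}\geq\Delta_n\exp\Big(n\Big(\frac GD-\frac{\log(N+1)}{m_1}\Big)\Big).
\]
For $m_1$ large, the two bounds give $\lt_\mu(q)<\ut_\mu(q)$ for all $q\in[0,q_0]$.
\end{proof}

The second example combines Falconer's transversality estimate \cite{Fa} with exact coincidences at a dense set of parameters. Parameters that are very close to rational ones play a similar role in \cite{Ban}.

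\begin{proof}[Proof of Theorem \ref{sharp}(2)]
We may assume that $q_1\leq2$. Let $B$ be a large integer, and put $a=2^{-B}$, $N=2^{B-2}$, $\mathcal J=\{2,\dots,N+1\}$ and $\I=\{0,1\}\cup\mathcal J$. For a parameter $(\lambda,t_0,t_1)\in[0,\frac14]^3$, put $f_i(x)=ax+3ai$ and
\[
g_0=2ay+t_0,\qquad g_1=2ay+ax+t_1,\qquad g_j=ay-3aj\lambda+\tfrac12\quad(j\in\mathcal J).
\]
Let $p_0=\frac14$ and $p_1=a$, and share the remaining mass $P=\frac34-a$ equally among $\mathcal J$. The sets $S_iQ$ are disjoint and there is no wide measure. The IFS is twisted, because $S_0$ forces an invariant field to be horizontal and $S_1$ does not preserve that field.

\emph{Dyadic rational $\lambda$.} By \eqref{theta}, appending $0$ or $1$ to a word changes its constant $\theta_w$ to $\theta_w/2$ or $(1+\theta_w)/2$. So there is a word $v\in\{0,1\}^*$ such that $g_{0^nv}=(2a)^{n+|v|}(y+\lambda x)+\text{const}$ for all $n$. For $j\in\mathcal J$ we have $(y+\lambda x)\circ S_j=a(y+\lambda x)+\frac12$.

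Take $n=BL$. The union of the sets $S_{0^nvu}Q$ over $u\in\mathcal J^L$ then has diameter $O(a^n)$, since $(2a)^na^L=a^n$. Its mass is $\gtrsim p_0^nP^L$. So at $\delta=a^n$ some mesh square has mass $\gtrsim\delta^\varrho$, where $a^\varrho=p_0P^{1/B}$.

\emph{Almost every parameter.} Let $u$ be the longest common prefix of distinct sequences $\xi$ and $\xi'$. The difference $y(\xi)-y(\xi')$ is an affine function of the parameter. If both next letters are in $\mathcal J$, its $\lambda$-derivative has modulus at least $3ab_u-2ab_u$. If one of them is $i\in\{0,1\}$, its $t_i$-derivative has modulus at least $b_u/2$.

So for $0<s\leq q_1-1$, the parameters with $|y(\xi)-y(\xi')|\leq2\delta$ have Lebesgue measure $\lesssim(\delta/b_u)^{s/(q_1-1)}$. We also have $\D^{q_1}_\delta(\mu)\leq\int\mu(B(z,2\delta))^{q_1-1}d\mu(z)$. By concavity and subadditivity of $x\mapsto x^{q_1-1}$, the mean of $\D^{q_1}_\delta(\mu)$ over the parameters is therefore
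\[
\lesssim\delta^s\sum_{u\in\I^*}p_u^{q_1}b_u^{-s}.
\]
The series converges if $\sum_ip_i^{q_1}b_i^{-s}<1$. At $s=q_1\varrho=O(1/B)$ we have
\[
\sum_ip_i^{q_1}b_i^{-s}\leq\big(1+(4a)^{q_1}\big)(p_0/P)^{q_1/B}+O(N^{1-q_1}).
\]
Since $p_0/P\leq\frac12$, this is less than $1$ for large $B$. So the series converges for some $s\in(q_1\varrho,q_1-1]$. Choose $\varrho'$ and $s'$ with $q_1\varrho<q_1\varrho'<s'<s$. By Markov's inequality, almost every parameter has $\D^{q_1}_\delta(\mu)\leq\delta^{s'}$ for arbitrarily small $\delta$.

\emph{Generic parameters.} A sufficiently small change of parameter moves every coded point by less than $\delta$. It therefore changes $\D_\delta^{q_1}(\mu)$, and the largest mass of a $\delta$-mesh square, by at most a fixed factor. Both kinds of parameter above are dense. By Baire's theorem there is a parameter for which some square has mass $\gtrsim\delta^{\varrho'}$ along one sequence of scales, and $\D^{q_1}_\delta(\mu)\lesssim\delta^{s'}$ along another. For $q\geq q_1$ we have $\D^q_\delta\leq(\D^{q_1}_\delta)^{q/q_1}$, and so
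\[
\lt_\mu(q)\leq-qs'/q_1<-q\varrho'\leq\ut_\mu(q).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBFLX} S. Baker, A. Banaji, D.-J. Feng, C.-K. Lai and Y. Xiong, Distinct dimensions for attractors of bi-Lipschitz iterated function systems, arXiv:2509.22084.
\bibitem{Ban} A. Banaji, Self-affine sets with distinct lower and upper box dimensions, arXiv:2612.11237.
\bibitem{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, Hausdorff dimension of planar self-affine sets and measures, \emph{Invent. Math.} 216 (2019), 601--659.
\bibitem{BF1} J. Barral and D.-J. Feng, Multifractal formalism for almost all self-affine measures, arXiv:1110.6578.
\bibitem{BF2} J. Barral and D.-J. Feng, On multifractal formalism for self-similar measures with overlaps, arXiv:2002.02319.
\bibitem{Fa} K. J. Falconer, Generalized dimensions of measures on self-affine sets, \emph{Nonlinearity} 12 (1999), 877--891.
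\bibitem{FFL} K. J. Falconer, J. M. Fraser and L. D. Lee, $L^q$-spectra of measures on planar non-conformal attractors, \emph{Ergodic Theory Dynam. Systems} 41 (2021), 3288--3306.
\bibitem{FW} D.-J. Feng and Y. Wang, A class of self-affine sets and self-affine measures, \emph{J. Fourier Anal. Appl.} 11 (2005), 107--124.
\bibitem{Fr} J. M. Fraser, On the $L^q$-spectrum of planar self-affine measures, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5579--5620.
\bibitem{FLMY} J. M. Fraser, L. D. Lee, I. D. Morris and H. Yu, $L^q$-spectra of self-affine measures: closed forms, counterexamples, and split binomial sums, \emph{Nonlinearity} 34 (2021), 6331--6357.
\bibitem{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.
\bibitem{Ju} N. Jurga, Nonexistence of the box dimension for dynamically invariant sets, \emph{Anal. PDE} 16 (2023), 2385--2399.
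\bibitem{Ko} I. Kolossv\'ary, The $L^q$ spectrum of self-affine measures on sponges, \emph{J. Lond. Math. Soc.} 108 (2023), 666--701.
\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs, arXiv:2608.30744.
\bibitem{PS} Y. Peres and B. Solomyak, Existence of $L^q$ dimensions and entropy dimension for self-conformal measures, \emph{Indiana Univ. Math. J.} 49 (2000), 1603--1621.
\bibitem{QW} H. Qiu and Q. Wang, $L^q$-spectra of box-like graph-directed self-affine measures: closed forms, with rotation, arXiv:2309.05954.
\bibitem{RS} H. Ren and W. Shen, A dichotomy for the Weierstrass-type functions, \emph{Invent. Math.} 226 (2021), 1057--1100.
\end{thebibliography}

\end{document}
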